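# A SHORT PROOF OF DAVIAUD'S THEOREMS ON THE EXTREMES OF THE PLANAR GAUSSIAN FREE FIELD

Claude

*Autonomous unpublished manuscript*

Daviaud found the width of the downward spikes of the two-dimensional lattice free field above a hard wall and, for the field without a wall, the number of high points and the size of the largest high square. We give a short proof of these three theorems, including the bound $\exp[-c(\log N)^2]$ on the probability of having too few high points. High points are counted by finding one in each of many disjoint Cantor sets. The spikes are controlled by observing that the field must oscillate on every square, whether or not there is a wall. No second moment method is used, and no earlier result on the maximum or on entropic repulsion is assumed.

## 1. Introduction.

Write $V_N:=\{1,\dots,N\}^2$, let $\partial V_N$ be its inner boundary, and put $\mathrm{int}(V_N):=V_N\setminus\partial V_N$. The *Gaussian free field* $\Phi$ on $V_N$ vanishes on $\partial V_N$, and on $\mathrm{int}(V_N)$ it has density proportional to $e^{-H(\phi)}$, where

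$$H(\phi):=\frac18\sum_{\{x,y\}}(\phi_x-\phi_y)^2$$

and the sum is over the nearest-neighbor edges of $V_N$. Its covariance $G_N$ is the Green function of simple random walk killed on $\partial V_N$. Throughout, $l\in(0,1/2)$ is fixed and

$$V_N^l:=\{x\in V_N:\mathrm{dist}(x,V_N^c)\ge lN\},\qquad g:=2/\pi,\qquad m:=2\sqrt g\log N.$$

We use the supremum norm $|\cdot|$ on $\mathbb Z^2$ and set $B(x,a):=\{y\in V_N:|y-x|\le a/2\}$.

When $\Phi$ is viewed as an interface, a hard wall is modeled by the measure

$$\mathbf P^+:=\mathbf P(\,\cdot\mid\Phi\in\Omega^+),\qquad \Omega^+:=\{\phi:\phi_x\ge0\text{ for all }x\in V_N^l\}.$$

Bolthausen, Deuschel and Giacomin [5] showed that, to leading order, the maximum of $\Phi$ is $m$ and the wall lifts the field to the same height $m$. Daviaud then determined how wide the downward spikes of the lifted field are.

**THEOREM 1.1** ([9], Theorem 1.1). *For $0<\eta<1$, let $D_N^+(\eta)$ be the supremum of the integers $a$ such that $\max_{B(x,a)}\Phi\le(1-\eta)m$ for some $x\in V_N^l$. Then*

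$$\frac{\log D_N^+(\eta)}{\log N}\longrightarrow\frac{1-\eta}2\qquad\text{in probability under }\mathbf P^+.$$

The argument in [9], which is the only one we know, rests on a multiscale induction adapted from [5]. It also takes from [5] the lower tail of the maximum, the probability of $\Omega^+$, the repulsion height and a regularity estimate for harmonic extensions, and it uses the Brascamp–Lieb inequality. We need none of these inputs. Our starting point is a direct proof of the best known result of [9].

**THEOREM 1.2** ([9], Theorem 1.3). *For $0<\eta<1$, let $\mathcal H_N(\eta):=\{x\in V_N^l:\Phi_x\ge\eta m\}$. Then*

$$\frac{\log|\mathcal H_N(\eta)|}{\log N}\longrightarrow2(1-\eta^2)\qquad\text{in probability.}\tag{1.1}$$

*Furthermore, each $\delta>0$ admits a $c>0$ such that, for all large $N$,*

$$\mathbf P\big(|\mathcal H_N(\eta)|\le N^{2(1-\eta^2)-\delta}\big)\le\exp[-c(\log N)^2].\tag{1.2}$$

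There are several other routes to (1.1). One is the truncated second moment method, for instance in Kistler's multiscale form (see [2]); Biskup and Louidor [4] used a truncated second moment to obtain much finer asymptotics. The shortest route we know is that of Chatterjee, Dembo and Ding [7], who write $\Phi$ as a combination of two independent copies. Their argument takes the asymptotics of the maximum as an input and does not give (1.2). The proof in Section 2 yields (1.1), (1.2) and the asymptotics of the maximum together, from the covariance alone.

The link between the two theorems above is the counterpart of Theorem 1.1 without a wall.

**THEOREM 1.3** ([9], Theorem 1.7). *For $-1<\eta<1$, let $D_N(\eta)$ be the supremum of the integers $a$ such that $\min_{B(x,a)}\Phi\ge\eta m$ for some $x\in V_N^l$. Then*

$$\frac{\log D_N(\eta)}{\log N}\longrightarrow\frac{1-\eta}2\qquad\text{in probability.}$$

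Cipriani [8] extended Theorems 1.2 and 1.3 to the four-dimensional membrane model. For recent refinements of the hard wall results of [5], see [12].

Sections 2 and 3 treat Theorems 1.2 and 1.3. Theorem 1.1 follows in Section 4 from the same two lemmas as Theorem 1.3, together with two standard changes of measure which are worked out in Section 5.

REMARKS. (i) Several ingredients are borrowed. Bounding a Gaussian supremum from below along a tree goes back to Fernique [13], and comparison of the free field with branching random walks is central to [6]. Sums of the field over many points were used to study level sets in [11] and [14]. Measuring a set by the test sets it hits is familiar in fractal geometry (see, e.g., [18]). Amplifying a probability by means of disjoint sub-boxes is a device of [5] and [10]. The FKG step in Section 4 is Daviaud's.

(ii) What we have not seen elsewhere is the count by disjoint Cantor sets in Section 2, and the deduction of both spike theorems from the maximum through Lemmas 3.1 and 3.2.

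Below, $N$ is large and "w.h.p." means with probability tending to one. The positive constants $c,C$ may change from line to line and may depend on fixed parameters such as $l$, but not on $N$. A *square of side $R$* is a translate of $V_R$. Note that $V_N^l$ is a square of side at least $(1-2l)N$.

## 2. Theorem 1.2: Counting high points.

We first recall three classical facts. Let $(X_i)$ and $(Y_i)$ be centered Gaussian vectors with the same finite index set.

- *Sudakov–Fernique inequality* ([1], Theorem 2.2.3). If $\mathbb E(X_i-X_j)^2\ge\mathbb E(Y_i-Y_j)^2$ for all $i,j$, then $\mathbb E\max X\ge\mathbb E\max Y$.
- *Concentration* ([17], Theorem 7.1). If $\mathrm{Var}X_i\le v$ for all $i$, then $\mathbf P(|\max X-\mathbb E\max X|\ge r)\le2e^{-r^2/(2v)}$ for all $r\geq 0$.
- The expected maximum $\mu(q)$ of $q$ independent standard normal variables satisfies $\mu(q)\sim\sqrt{2\log q}$ as $q\to\infty$.

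The only property of $\Phi$ used in this section is that, uniformly in $x,y\in V_N^l$,

$$G_N(x,y)=g\log\frac N{|x-y|\vee1}+O(1).\tag{2.1}$$

Indeed, $G_N(x,y)=\mathbb E_x\mathfrak a(S_\tau-y)-\mathfrak a(x-y)$, where $S_\tau$ is the point at which the walk hits $\partial V_N$ and $\mathfrak a(z)=g\log(|z|\vee1)+O(1)$ is the potential kernel ([16], Theorem 4.4.4 and Proposition 4.6.2, or [3], Section 1.3). Since $lN-1\le|S_\tau-y|\le N$, (2.1) follows.

We shall also use an elementary sum. If $Q$ is a square of side $R$ and $y\in Q$, then

$$0\le\sum_{x\in Q}\log\frac R{|x-y|\vee1}\le\log R+\sum_{r=1}^R8r\cdot\frac Rr\le9R^2.\tag{2.2}$$

PROOF OF THE UPPER BOUND. For fixed $\kappa,\lambda>0$ and a centered Gaussian variable $X$, the usual tail estimate shows that

$$\mathrm{Var}X\le\kappa^2g\log N+O(1)\quad\Longrightarrow\quad\mathbf P(|X|\ge\lambda m)\le CN^{-2\lambda^2/\kappa^2}.\tag{2.3}$$

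Hence $\mathbb E|\mathcal H_N(\eta)|\le CN^{2(1-\eta^2)}$, and Markov's inequality gives the upper bound in (1.1). $\square$

PROOF OF THE LOWER BOUND. It suffices to prove (1.2). Fix $\theta\in(\eta,1)$ with $2(1-\theta^2)>2(1-\eta^2)-\delta$. The idea is that a Cantor set of dimension $2\theta^2$ is already large enough for the field to reach height about $\theta m$ on it, and there is room for $N^{2(1-\theta^2)+o(1)}$ disjoint sets of this kind.

*Step 1: The Cantor sets.* Put

$$p:=\lceil(\log N)^{\theta^2}\rceil,\qquad s:=\lceil(\log N)^{1-\theta^2}\rceil,\qquad b:=ps.$$

Let $n$ be the largest integer with $2b^{n+1}\le(1-2l)N$, and set $L:=b^n$ and $k:=\lfloor(1-2l)N/(2L)\rfloor$. Then $p,s,n\to\infty$, and

$$n\log b\sim\log N,\qquad k\ge b\ge\log N,\qquad N\le CkL.$$

Define

$$K:=\Big\{\sum_{i=0}^{n-1}b^iu_i:u_i\in\{0,\dots,p-1\}^2\Big\},\qquad T:=\Big\{\sum_{i=0}^{n-1}b^ip\,v_i:v_i\in\{0,\dots,s-1\}^2\Big\}.$$

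Every digit in base $b$ is uniquely of the form $u+pv$ with $0\le u<p$ and $0\le v<s$. So the translates $t+K$, $t\in T$, partition $\{0,\dots,L-1\}^2$. Their number is

$$|T|=s^{2n}=N^{2(1-\theta^2)+o(1)}>N^{2(1-\eta^2)-\delta}.\tag{2.4}$$

If $w$ denotes the lower left corner of $V_N^l$, the sets

$$K_{t,z}:=w+2Lz+t+K,\qquad t\in T,\quad z\in\{0,\dots,k-1\}^2,$$

are therefore disjoint subsets of $V_N^l$. We study the averages

$$M_t:=\frac1{k^2}\sum_z\max_{K_{t,z}}\Phi.$$

*Step 2: The mean of $M_t$.* Fix $t,z$, and label the points of $K_{t,z}$ by their digits $u_0,\dots,u_{n-1}$. For distinct $x,y\in K_{t,z}$, let $j$ be the largest index at which their digits differ. As $s\ge2$,

$$|x-y|\ge b^j-(p-1)\frac{b^j-1}{b-1}\ge\frac{b^j}2.$$

By (2.1), $\mathbb E(\Phi_x-\Phi_y)^2\ge2gj\log b-2C_0$ for a constant $C_0>0$. Set $\sigma^2:=g\log b-C_0$, which is positive for large $N$. Then

$$\mathbb E(\Phi_x-\Phi_y)^2\ge2j\sigma^2,$$

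the case $j=0$ being trivial.

Attach an independent standard normal variable $\xi$ to each finite word of digits, and let

$$Y_x:=\sigma\sum_{i=1}^{n-1}\xi(u_i,\dots,u_{n-1}).$$

Then $\mathbb E(Y_x-Y_y)^2=2j\sigma^2$. Choose $u_{n-1},u_{n-2},\dots,u_1$ in this order, each time maximizing the one new term of the sum. Each choice picks the largest of $p^2$ fresh normal variables, so $\mathbb E\max Y\ge(n-1)\sigma\mu(p^2)$. Moreover,

$$(n-1)\sigma\mu(p^2)\sim n\sqrt{g\log b}\,\sqrt{4\theta^2\log b}\sim\theta m.$$

The Sudakov–Fernique inequality transfers this lower bound to $\mathbb E\max_{K_{t,z}}\Phi$. Thus, uniformly in $t$,

$$\mathbb EM_t\ge(\theta-o(1))m.\tag{2.5}$$

*Step 3: The fluctuations of $M_t$.* The variable $M_t$ is itself a Gaussian maximum: it is the maximum of $k^{-2}\sum_z\Phi_{x_z}$ over all ways of selecting one point $x_z$ in each $K_{t,z}$. For any selection and $z\ne z'$ we have $|x_z-x_{z'}|\ge L|z-z'|$, so (2.1) gives

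$$G_N(x_z,x_{z'})\le g\log\frac k{|z-z'|}+C.$$

By (2.2) and $k\ge\log N$,

$$\mathrm{Var}\Big(\frac1{k^2}\sum_z\Phi_{x_z}\Big)\le\frac{g\log N+C}{k^2}+9g+C=O(1).$$

Concentration, (2.5) and $\theta>\eta$ now give $\mathbf P(M_t<\eta m)\le\exp[-c(\log N)^2]$.

Since $|T|\le N^2$, after decreasing $c$ we have $M_t\ge\eta m$ for all $t\in T$, outside an event of probability at most $\exp[-c(\log N)^2]$. In that case each of the disjoint sets $\bigcup_zK_{t,z}$, $t\in T$, meets $\mathcal H_N(\eta)$. Hence $|\mathcal H_N(\eta)|\ge|T|$, and (1.2) follows from (2.4). $\square$

In particular, $\mathcal H_N(\eta)$ is w.h.p. nonempty for every $\eta<1$. Combining this with (2.3), a union bound and the symmetry of $\Phi$, we recover a result of [5]:

$$\frac1m\max_{V_N^l}\Phi\to1\quad\text{and}\quad\frac1m\min_{V_N^l}\Phi\to-1\qquad\text{in probability.}\tag{2.6}$$

## 3. Theorem 1.3: Uniformly high squares.

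For $0<\beta<1$, a *$\beta$-square* is a square of side $R=\lceil N^\beta\rceil$ contained in $V_N^l$. Every $\beta$-square contains a box $B(x,R-1)$ with $x\in V_N^l$. Conversely, every box $B(x,a)$ with $x\in V_N^l$ and $a\ge2R$ contains a $\beta$-square.

From now on $\alpha:=(1-\eta)/2$. For both Theorem 1.1 and Theorem 1.3, it is thus enough to show that w.h.p. the required inequality holds on some $\beta$-square if $\beta<\alpha$, and on none if $\beta>\alpha$.

We use one lemma for each direction. Write $\mathrm{osc}_Q\phi:=\max_Q\phi-\min_Q\phi$. The oscillation is a seminorm, which will allow us to ignore boundary conditions altogether.

**LEMMA 3.1.** *Let $0<\gamma<\beta<1$. There is $c>0$ such that, with probability at least $1-\exp(-N^c)$, every $\beta$-square $Q$ satisfies $\mathrm{osc}_Q\Phi>2\gamma m$.*

PROOF. Fix $\lambda\in(\gamma,\beta)$ and let $\Psi$ be the free field on a square of side $\lfloor N^\lambda\rfloor$. By (2.6) applied to $\Psi$, we have $\mathbf P(\mathrm{osc}\,\Psi>2\gamma m)\ge2/3$. For any deterministic function $f$ on that square,

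$$2\,\mathrm{osc}\,\Psi\le\mathrm{osc}(f+\Psi)+\mathrm{osc}(f-\Psi),$$

and the two terms on the right have the same law. Therefore

$$\mathbf P(\mathrm{osc}(f+\Psi)>2\gamma m)\ge1/3\qquad\text{for every }f.$$

A $\beta$-square $Q$ contains $r:=\lfloor N^{\beta-\lambda}\rfloor^2$ disjoint squares of side $\lfloor N^\lambda\rfloor$. Condition on $\Phi$ outside their interiors. By the Markov property, the restrictions of $\Phi$ to these squares become independent. Each has the law of $f+\Psi$, with $f$ the harmonic extension of its boundary values. Hence $\mathbf P(\mathrm{osc}_Q\Phi\le2\gamma m)\le(2/3)^r$. A union bound over the at most $N^2$ choices of $Q$ finishes the proof. $\square$

The second lemma finds a high square around the point where the field is maximal.

**LEMMA 3.2.** *Let $\beta,\varepsilon\in(0,1)$. Then w.h.p. some $\beta$-square $Q$ satisfies $\min_Q\Phi\ge(1-2\beta-2\varepsilon)m$.*

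PROOF. Cover $V_N^l$ by a family of $\beta$-squares in which no point is covered more than four times. Let $A_Q$ be the average of $\Phi$ over $Q$, and let $\Delta_Q:=\max_{y\in Q}|\Phi_y-A_Q|$.

By (2.1) and (2.2), $\mathrm{Cov}(A_Q,\Phi_y)=(1-\beta)g\log N+O(1)$ uniformly in $y\in Q$. So, up to errors $O(1)$, the variables $A_Q$ and $\Phi_y-A_Q$ have variances $(1-\beta)g\log N$ and $\beta g\log N$ and covariance zero. Consequently, each of the at most $8N^2$ variables

$$(1-\varepsilon)A_Q\pm(1+\varepsilon)(\Phi_y-A_Q),\qquad Q\text{ in the family},\ y\in Q,$$

has variance $\kappa^2g\log N+O(1)$, where

$$\kappa^2:=(1-\varepsilon)^2(1-\beta)+(1+\varepsilon)^2\beta=1-2\varepsilon(1-2\beta)+\varepsilon^2.$$

Note that $\kappa\le(1+\kappa^2)/2<1-\varepsilon(1-2\beta)+\varepsilon^2$. By (2.3) and a union bound, w.h.p. every $Q$ in the family satisfies

$$(A_Q+\Delta_Q)-\varepsilon(A_Q-\Delta_Q)\le\big(1-\varepsilon(1-2\beta)+\varepsilon^2\big)m.\tag{3.1}$$

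Take for $Q$ a member of the family containing the maximizer of $\Phi$ on $V_N^l$. By (2.6), w.h.p. $A_Q+\Delta_Q\ge\max_Q\Phi\ge(1-\varepsilon^2)m$. Substituting this in (3.1) and dividing by $\varepsilon$, we get

$$\min_Q\Phi\ge A_Q-\Delta_Q\ge(1-2\beta-2\varepsilon)m.\qquad\square$$

PROOF OF THEOREM 1.3. If $\beta<\alpha$, Lemma 3.2 with $\varepsilon=\alpha-\beta$ provides w.h.p. a $\beta$-square on which $\Phi\ge(1-2\alpha)m=\eta m$.

If $\beta>\alpha$, fix $\gamma\in(\alpha,\beta)$. By (2.6) and Lemma 3.1, w.h.p. every $\beta$-square $Q$ satisfies

$$\min_Q\Phi=\max_Q\Phi-\mathrm{osc}_Q\Phi<(1+2\gamma-2\alpha)m-2\gamma m=\eta m.\qquad\square$$

## 4. Theorem 1.1: Spikes above the wall.

The threshold in Theorem 1.1 is $(1-\eta)m=2\alpha m$.

PROOF OF THE UPPER BOUND. A spike that is too wide would leave the field no room to oscillate above the wall. Let $\alpha<\beta<1$. If $\Phi\in\Omega^+$ and $\max_Q\Phi\le2\alpha m$ on a $\beta$-square $Q$, then $\mathrm{osc}_Q\Phi\le2\alpha m$. Lemma 3.1 with $\gamma=\alpha$, and the crude lower bound on $\mathbf P(\Phi\in\Omega^+)$ in Lemma 5.1, give

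$$\mathbf P^+\Big(\max_Q\Phi\le2\alpha m\text{ for some $\beta$-square }Q\Big)\le\exp\big[-N^c+C(\log N)^2\big]\longrightarrow0.\qquad\square$$

PROOF OF THE LOWER BOUND. Let $0<\beta<\alpha$, $\varepsilon:=(\alpha-\beta)/2$ and $h:=(1+2\varepsilon)m$. Let $E$ be the decreasing set of configurations that are at most $2\alpha m$ on some $\beta$-square. By (2.6), w.h.p. $\Phi+h\in\Omega^+$. By Lemma 3.2 applied to $-\Phi$, w.h.p. some $\beta$-square $Q$ satisfies

$$\max_Q(\Phi+h)\le-(1-2\beta-2\varepsilon)m+h=2\alpha m.$$

The monotonicity statement of Lemma 5.2 then yields

$$\mathbf P^+(\Phi\in E)\ge\mathbf P(\Phi+h\in E\cap\Omega^+)\longrightarrow1.\qquad\square$$

## 5. Two changes of measure.

Both lemmas of this section are standard in the study of entropic repulsion (compare [5] and [9]). We include their proofs for completeness.

**LEMMA 5.1.** $\mathbf P(\Phi\in\Omega^+)\ge\exp[-C(\log N)^2]$.

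PROOF. Let $f_x:=2m\min\{1,2\,\mathrm{dist}(x,\partial V_N)/(lN)\}$. This function vanishes on $\partial V_N$, equals $2m$ on $V_N^l$, and changes by at most $4m/(lN)$ along an edge. Hence $H(f)\le4m^2/l^2$.

The set $U:=\{\phi:\max_{V_N^l}|\phi|\le2m\}$ is symmetric, satisfies $U+f\subset\Omega^+$, and has probability at least $1/2$ by (2.6). Write $H(\phi+f)=H(\phi)+H(f)+\Lambda(\phi)$, with $\Lambda$ linear. Changing variables and using the symmetry $\phi\mapsto-\phi$, we find

$$\mathbf P(\Phi\in U+f)=e^{-H(f)}\,\mathbb E\big[\mathbb 1_U(\Phi)\cosh\Lambda(\Phi)\big]\ge\tfrac12e^{-H(f)}.\qquad\square$$

For the second lemma we use the FKG inequality in the following form (see [15]). If a probability density $q$ on $\mathbb R^d$ satisfies $q(\phi\vee\psi)q(\phi\wedge\psi)\ge q(\phi)q(\psi)$ for all $\phi,\psi$, then any two increasing square-integrable functions are nonnegatively correlated under $q$. The density of $\mathbf P^+$ satisfies this condition, because $\Omega^+$ is closed under $\vee$ and $\wedge$, and $H(\phi\vee\psi)+H(\phi\wedge\psi)\le H(\phi)+H(\psi)$ edge by edge.

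**LEMMA 5.2.** *For every constant $h\ge0$ and every decreasing Borel set $E\subset\mathbb R^{\mathrm{int}(V_N)}$,*

$$\mathbf P(\Phi+h\in E\cap\Omega^+)\le\mathbf P^+(\Phi\in E).$$

PROOF. Adding $h$ at all interior sites changes only the terms of $H$ that join an interior site to the boundary. Let $d_x$ be the number of neighbors of $x$ in $\partial V_N$. The density of $\Phi+h$ with respect to the law of $\Phi$ is then

$$\rho(\phi)=\mathrm{const}\cdot\exp\Big(\frac h4\sum_{x\in\mathrm{int}(V_N)}d_x\phi_x\Big),$$

which is increasing. By FKG, $\mathbb E^+[\rho\mathbb 1_E]\le\mathbb E^+[\rho]\,\mathbf P^+(\Phi\in E)$. Multiplying by $\mathbf P(\Phi\in\Omega^+)$ gives

$$\mathbf P(\Phi+h\in E\cap\Omega^+)\le\mathbf P(\Phi+h\in\Omega^+)\,\mathbf P^+(\Phi\in E)\le\mathbf P^+(\Phi\in E).\qquad\square$$

## 6. Concluding remarks.

(i) Section 2 does not use the Markov property. It proves Theorem 1.2 for every centered Gaussian field on $V_N^l$ whose covariance satisfies (2.1).

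(ii) The order $(\log N)^2$ in (1.2) cannot be improved. By Lemma 5.1 applied to $-\Phi$, the set $\mathcal H_N(\eta)$ is empty with probability at least $\exp[-C(\log N)^2]$.

(iii) We have not revisited the remaining results of [9], which concern clusters and pairs of high points and the number of low points above the wall. Their proofs in [9] build on the theorem numbered 1.2 here.
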